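\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,framed,geometry}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\lto}{\leftarrow}
\newcommand{\e}{\epsilon}
\newcommand{\oD}{\overline{D}}
\newcommand{\uD}{\underline{D}}
\renewcommand{\Pr}{\mathrm{P}}

\begin{document}

\title[Calibrated Bands for Quantile Effects]{Calibrated Inference on Quantile Effect Functions for Arbitrary Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
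A confidence band for a quantile effect function can be obtained, for any type of outcome, by inverting bands for two distribution functions and subtracting. This band is in general conservative. We lower its critical value by a bootstrap calibration that places no condition on the shape of the distributions. The calibrated band is never wider than the original and is asymptotically valid uniformly over all distributions. Its asymptotic coverage is exact unless two quantile functions are irregular at the same probability index. A refinement has exact worst-case coverage over shrinking neighborhoods of arbitrary distributions. For discrete outcomes, a variant is exact even when jumps coincide, which solves a problem left open by Chernozhukov, Fern\'andez-Val, Melly and W\"uthrich. Two stronger statements are shown to be false: no band inside the original one is exact for all distributions, and none is both uniformly valid and exact for all discrete distributions.
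\end{abstract}

\maketitle

\section{Introduction}

The quantile effect (QE) function is the difference between two quantile functions (QFs). It shows where in the distribution a treatment acts, and it is usually reported with a simultaneous confidence band. When the outcomes have smooth positive densities, the delta method gives bands with exact asymptotic coverage. It fails for counts, test scores and censored variables.

\citet{cfmw}, henceforth CFMW, gave a construction that applies to every outcome. They invert joint bands for the distribution functions (DFs) and take Minkowski differences. Their Theorem 2 shows that DF-bands of level $p$ yield QE-bands of level \emph{at least} $p$. The slack can be large. With two independent samples of equal size from the same binary distribution, the nominal $95\%$ band has limiting coverage $99.8\%$. CFMW note that no generic nonconservative QE-band is known for discrete outcomes.

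In this paper we keep the form of their band and recalibrate its critical value. Call a probability index a \emph{tie} if both QFs are irregular there, for instance because both jump. We obtain four results.

First, Theorem \ref{thm:main} gives a closed-form calibration that is never wider than the CFMW band and is uniformly valid with no restriction on the distributions. It is asymptotically exact when there are no ties, whether the outcomes are discrete, continuous or mixed. At a single smooth quantile it reproduces the delta-method interval, so protection against all distributions costs nothing to first order. Second, Theorem \ref{thm:local} gives a refinement whose worst-case coverage over a shrinking neighborhood tends to $p$, with no smoothness condition and with ties allowed. Third, Theorem \ref{thm:discrete} gives a band for discrete outcomes that lies inside the CFMW band and is exact with or without ties. In the binary example it is $38\%$ shorter.

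One would like a single band, inside the CFMW band, that is uniformly valid and exact at every distribution. Our fourth result, Theorem \ref{thm:impossible}, shows that there is none. Uniform validity and exactness conflict already for binary outcomes. Exactness alone is unattainable on a class of censored outcomes with infinitely differentiable densities.

The calibration rests on the following observation. Coverage depends on the shape of the QFs over ranges of probability indices of length $n^{-1/2}$. Such a range contains about $\sqrt n$ observations, so the shape can be learned, although its exact position cannot. The position matters only at ties.

All results are asymptotic and concern indices bounded away from $0$ and $1$. We do not study finite-sample performance. The new bands cover the QE functions only, and give up the joint coverage of DFs and QFs that CFMW provide.

\paragraph{\textbf{Literature Review}}
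Exact QE-bands under smoothness are given by \citet{cfm}. \citet{ds} give distribution-free bands for the shift function, which is indexed by the outcome rather than by the probability. Without smoothness, the CFMW projection remains, as far as we know, the best available generic method. Its conservativeness is noted again by \citet{jin} and \citet{fzc}, and \citet{hounyo} chooses between it and the delta method by a pretest.

For a single quantile, the idea of subtracting two one-sample intervals and adjusting their level goes back to \citet{hett}. \citet{gk} and \citet{miller} make such adjustments using estimated densities. These methods require smooth distributions. Our calibration can be viewed as a version of them that is simultaneous in the index and valid for all distributions.

We also borrow several general devices. Bootstrap calibration is due to \citet{beran}, and \citet{kms} use it to remove the conservativeness of projections. Maximizing over a confidence set for a nuisance parameter follows \citet{bb}. Our confidence set constrains the probabilities of all intervals, as in \citet{lmsw}. The treatment of discrete ties is analogous to moment selection \citep{as}, and Theorem \ref{thm:impossible} is in the spirit of the negative results on similar tests in \citet{andrews}.

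\paragraph{\textbf{Outline}}
Section \ref{sec:coverage} characterizes the coverage of the CFMW band for an arbitrary critical value. Section \ref{sec:calibration} gives the calibrations. Section \ref{sec:limits} proves the impossibility results. Appendix \ref{app:increments} contains a lemma on increments of QFs, and Appendix \ref{app:verify} verifies our sampling conditions.

\section{Coverage of Generic Bands for Quantile Effect Functions}\label{sec:coverage}

\subsection{Bands Indexed by a Critical Value}

Let $F=(F_k)_{k\in\mK}$ be a finite collection of DFs on $\mathbb R$. Write $G^\lto(a)=\inf\{y:G(y)\ge a\}$ and $Q_k=F_k^\lto$. The targets are the functions $\Delta_{j,m}=Q_j-Q_m$ on $\mA=[\underline a,\bar a]\subset(0,1)$, for $(j,m)$ in a set $\mP$ of pairs of distinct indices. We take $\mP$ closed under reversal, with every $k$ in some pair. The interval $\mA$ may be a single point. The level $p\in(0,1)$ is fixed.

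We are given estimators $\hat F_k$, which are proper DFs, their bootstrap versions $\hat F_k^*$, and standard errors $\hat s_k\ge0$. Let $\mS$ be a shaping operator. It maps functions to nondecreasing $[0,1]$-valued functions, preserves the pointwise order, and acts on nondecreasing functions by truncation to $[0,1]$. CFMW use truncation followed by rearrangement.

\begin{definition}[QE-Band with Critical Value $c$]
For $c\ge0$, let $L_k=\mS(\hat F_k-c\hat s_k)$, $U_k=\mS(\hat F_k+c\hat s_k)$ and
\[
B^c_{j,m}(a)=[U_j^\lto(a)-L_m^\lto(a),\ L_j^\lto(a)-U_m^\lto(a)].
\]
We say that $B^c$ \emph{covers} if $\Delta_{j,m}(a)\in B^c_{j,m}(a)$ for all $a\in\mA$ and $(j,m)\in\mP$.
\end{definition}

The band grows with $c$. CFMW use the bootstrap $p$-quantile $\hat c_M$ of
\[
\max_{k}\sup_{y\in T_k}|\hat F_k^*(y)-\hat F_k(y)|/\hat s_k(y),
\]
where $T_k$ is the relevant range of outcomes. We take $T_k$ to contain every $y$ with $\hat F_k(y)$ within $2\delta_n$ of $\mA$, for the sequence $\delta_n\to0$ in \eqref{eq:tuning}. Bootstrap probabilities $\Pr^*$ and quantiles are conditional on the data and free of simulation error. Outer probability is understood where needed.

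\subsection{Sampling Conditions}

For two collections of DFs define the metric
\[
d(G,H)=\max_k\sup_{I}\big|\sqrt{G_k(I)}-\sqrt{H_k(I)}\big|,
\]
where $I$ ranges over all intervals and $G_k(I)$ is the probability of $I$. Note that $\|G_k-H_k\|_\infty\le2d(G,H)$.

We allow $F$ to change with $n$ and suppress this in the notation. Validity along every sequence in a model is the same as uniform validity over that model.

\begin{assumption}\label{ass}
There are constants $\e=\e_n\to0$, continuous functions $\sigma_k$ on $[0,1]$ that are positive on $\mA$, and a centered Gaussian element $Z$ of $C[0,1]^{\mK}$ such that:
\begin{enumerate}
\item[(a)] Uniformly in $y$ and $k$,
\begin{gather*}
\hat F_k=F_k+\e Z_{nk}\circ F_k+o_P(\e),\qquad \hat F_k^*=\hat F_k+\e Z^*_{nk}\circ F_k+o_P(\e),\\
\hat s_k=\e\,\sigma_k\circ F_k+o_P(\e).
\end{gather*}
Here $Z_n$ converges in law to $Z$ in $C[0,1]^\mK$, and the conditional law of $Z_n^*$ converges in probability to that of $Z$ in the bounded Lipschitz metric.
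\item[(b)] $\Pr(Z_j>0>Z_m\text{ on }\mA)>0$ for each $(j,m)\in\mP$.
\item[(c)] $\Pr(d(\hat F,F)\le r)\to1$ for constants $r=r_n>0$ with $r^2=o(\e)$.
\end{enumerate}
\end{assumption}

Part (a) is the usual functional central limit theorem with a valid bootstrap, where the limit is continuous in the probability index. Part (b) is a nondegeneracy condition. Part (c) only names a tuning sequence, since (a) implies that one exists. We use two more tuning sequences, $\ell=\ell_n$ and $\delta=\delta_n$, with
\begin{equation}\label{eq:tuning}
r^2=o(\ell),\qquad \ell=o(\e),\qquad r+\e=o(\delta),\qquad \delta\to0.
\end{equation}

By the \emph{nonparametric model} we mean independent i.i.d.\ samples of size $n$ from arbitrary DFs, with the empirical DFs, the empirical bootstrap and $\hat s_k^2=\hat F_k(1-\hat F_k)/n$. In this model \emph{every} sequence of DFs satisfies Assumption \ref{ass}, with the same $Z$ and $\sigma$, with $\e=n^{-1/2}$, and with $r=2\sqrt{\log n/n}$. One can then take $\ell=n^{-3/4}$ and $\delta=n^{-1/3}$. Appendix \ref{app:verify} proves these claims and treats model-based estimators.

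\subsection{The Coverage Statistic}

For a collection of DFs $H$, put
\[
\psi_k(a,x)=H_k^\lto(a)-H_k^\lto(a-\e x).
\]
In this formula we hold $H_k^\lto$ constant outside $[\underline a/2,(1+\bar a)/2]$, so that it is always finite. The function $\psi_k(a,\cdot)$ is nondecreasing and vanishes at $0$.

\begin{definition}[Coverage Statistic]
For $z\in C[0,1]^\mK$, let $t_n(H,z)$ be the infimum of the $c\ge-1$ such that
\begin{equation}\label{eq:cover}
\psi_j\big(a,z_j(a)+c\sigma_j(a)\big)\ \ge\ \psi_m\big(a,z_m(a)-c\sigma_m(a)\big)
\end{equation}
for all $a\in\mA$ and $(j,m)\in\mP$. Let $\pi_n(H,c)=\Pr(t_n(H,Z)\le c)$.
\end{definition}

Negative values of $c$ are only a device for the proofs. Let $\|z\|_\sigma=\max_k\sup_\mA|z_k|/\sigma_k$. By monotonicity of $\psi_k$,
\begin{equation}\label{eq:lip}
t_n(H,z)\le\|z\|_\sigma,\qquad |t_n(H,z)-t_n(H,z')|\le\|z-z'\|_\sigma .
\end{equation}
The first inequality is the source of the conservativeness in CFMW.

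Let $\mH_n=\{H:d(H,\hat F)\le r\}$. For $H\in\mH_n$, let $B^{c*}(H)$ be the band built from $H+\hat F^*-\hat F$ in place of $\hat F$. We say that it covers if it contains the QE functions of $H$ on $\mA$.

\begin{lemma}[Characterization of Coverage]\label{lem:char}
Let Assumption \ref{ass} hold, and fix $C>0$ and $\eta\in(0,1)$. With probability tending to one, for all $c\in[0,C]$,
\[
t_n(F,Z_n)<c-\eta\ \Longrightarrow\ B^c\text{ covers}\ \Longrightarrow\ t_n(F,Z_n)\le c+\eta .
\]
The same holds for $t_n(H,Z_n^*)$ and $B^{c*}(H)$, simultaneously for all $H\in\mH_n$.
\end{lemma}

\textbf{Proof.} Let $(H,W,z)$ stand for $(F,\hat F,Z_n)$ or for $(H,H+\hat F^*-\hat F,Z_n^*)$ with $H\in\mH_n$. With probability tending to one, $\|H_k-F_k\|_\infty\le4r$. Hence Assumption \ref{ass}(a) and asymptotic equicontinuity give
\[
W_k+c\hat s_k=H_k+\e\,g\circ H_k+o_P(\e),\qquad g=z_k+c\sigma_k,
\]
uniformly in $y$, $H$ and $|c|\le C$. For $a\in\mA$ set $b_\pm=a-\e g(a)\pm\e\eta\sigma_k(a)$. With probability tending to one, for all $a$, $H$ and $c$,
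\[
W_k+c\hat s_k\ge a\ \text{ on }\{H_k\ge b_+\},\qquad W_k+c\hat s_k\le a-\e\eta\sigma_k(a)/2\ \text{ on }\{H_k<b_-\}.
\]
Indeed, where $|H_k(y)-a|\le\sqrt\e$ we have $g(H_k(y))=g(a)+o_P(1)$, and elsewhere a perturbation of order $\e$ is immaterial. After truncation, these are comparisons with nondecreasing step functions, so they survive the application of $\mS$. Therefore
\begin{equation}\label{eq:sandwich}
H_k^\lto(b_-)\le\{\mS(W_k+c\hat s_k)\}^\lto(a)\le H_k^\lto(b_+).
\end{equation}
Since $\mP$ is closed under reversal, the band covers if and only if all its lower endpoints are at most the corresponding QEs. Apply \eqref{eq:sandwich} to $(j,c)$ and to $(m,-c)$. The lower endpoint is at most $H_j^\lto(a)-H_m^\lto(a)$ if \eqref{eq:cover} holds at $c-\eta$, and only if it holds at $c+\eta$. \qed

\begin{lemma}[Gaussian Approximation]\label{lem:gauss}
Under Assumption \ref{ass}, there is $\Lambda<\infty$ such that $\pi_n(H,\cdot)$ is $\Lambda$-Lipschitz on $(-1,\infty)$ for all $n$ and $H$. Uniformly in $H$ and $c\ge-1/2$,
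\[
\Pr^*(t_n(H,Z_n^*)\le c)=\pi_n(H,c)+o_P(1).
\]
For each $C$, uniformly in $c\in[0,C]$ and $H\in\mH_n$,
\[
\Pr(B^c\text{ covers})=\pi_n(F,c)+o(1),\qquad \Pr^*(B^{c*}(H)\text{ covers})=\pi_n(H,c)+o_P(1).
\]
\end{lemma}

\textbf{Proof.} Write $t_n=\max_{\mP}t^{j,m}$, where $t^{j,m}$ uses \eqref{eq:cover} for one ordered pair. The support of $Z$ is the closure of its Cameron--Martin space \citep[Theorem 3.6.1]{bog}. By Assumption \ref{ass}(b), that space therefore contains some $g$ with $g_j\ge\sigma_j$ and $g_m\le-\sigma_m$ on $\mA$. For $\lambda\ge0$,
\[
t^{j,m}(H,z+\lambda g)\le\max\{t^{j,m}(H,z)-\lambda,\,-1\}.
\]
So for $-1<c\le c'$, the set of real $\lambda$ with $t^{j,m}(H,z+\lambda g)\in[c,c']$ has diameter at most $c'-c$. Decompose $Z=Z'+\xi g$, with $\xi$ a nondegenerate normal variable independent of $Z'$. Conditioning on $Z'$ and summing over pairs gives the Lipschitz bound.

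By \eqref{eq:lip}, piecewise linear approximations to $1\{t_n(H,\cdot)\le c\}$ are bounded Lipschitz functions, uniformly in $n$, $H$ and $c$. Together with the bound just proved, this shows that $Z$ may replace $Z_n^*$ or $Z_n$ in the distribution of $t_n(H,\cdot)$, uniformly. The last two claims then follow from Lemma \ref{lem:char}. \qed

For $u\in(0,1)$ let $c_n(H,u)=\min\{c\ge0:\pi_n(H,c)\ge u\}$. By \eqref{eq:lip} this is bounded uniformly in $n$ and $H$. By continuity,
\begin{equation}\label{eq:quant}
\pi_n(H,c_n(H,u))=\max\{u,\pi_n(H,0)\}.
\end{equation}
Below, $\eta>0$ is small enough that $p\pm\eta\in(0,1)$.

\begin{lemma}[Calibration]\label{lem:cal}
Let Assumption \ref{ass} hold, and let $\tilde c$ be the bootstrap $p$-quantile of a statistic $S^*\ge0$.
\begin{enumerate}
\item If $S^*\ge t_n(F,Z_n^*)-o_P(1)$, then $\Pr(\tilde c\ge c_n(F,p-\eta))\to1$ for each $\eta$. Any critical value with this last property has limit inferior of coverage at least $p$.
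\item If $S^*=t_n(F,Z_n^*)+o_P(1)$, then $\Pr(B^{\tilde c}\text{ covers})\to p$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} (1) By Lemma \ref{lem:gauss}, $p\le\Pr^*(S^*\le\tilde c)\le\pi_n(F,\tilde c)+o_P(1)$, which gives the first claim. The band with the nonrandom critical value $c_n(F,p-\eta)$ covers with probability at least $p-\eta-o(1)$, which gives the second.

(2) Now $\Pr^*(S^*\le c)=\pi_n(F,c)+o_P(1)$ uniformly in $c\ge-1/4$. Hence $\tilde c\le c_n(F,p+\eta)$ with probability tending to one. Since $S^*\ge0$ and $\pi_n$ is Lipschitz, $\pi_n(F,0)\to0$. By \eqref{eq:quant} the coverage is at most $p+\eta+o(1)$. \qed

\section{Computation of Calibrated Confidence Bands}\label{sec:calibration}

Both algorithms below bootstrap a weighted contrast of two DF estimators. Let $y_k(a)$ be any point with $|\hat F_k(y_k(a))-a|\le2\delta$. Such a point exists whenever $\hat Q_k=\hat F_k^\lto$ is not constant on $[a-2\delta,a+2\delta]$, and otherwise the $k$th term will have weight zero. For $w\in[0,1]$ define
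\begin{align*}
R^*_{j,m}(a,w)&=\frac{|w(\hat F_j^*-\hat F_j)(y_j(a))-(1-w)(\hat F_m^*-\hat F_m)(y_m(a))|}{w\hat s_j(y_j(a))+(1-w)\hat s_m(y_m(a))},\\
R_{j,m}(a,w;z)&=\frac{|wz_j(a)-(1-w)z_m(a)|}{w\sigma_j(a)+(1-w)\sigma_m(a)}.
\end{align*}
The ratio $R^*_{j,m}$ is at most the largest absolute $t$-ratio that enters it with positive weight. So a bootstrap $p$-quantile of a supremum of such terms never exceeds $\hat c_M$. Also, by Assumption \ref{ass}(a), uniformly over the terms that are defined,
\begin{equation}\label{eq:Rstar}
R^*_{j,m}(a,w)=R_{j,m}(a,w;Z_n^*)+o_P(1).
\end{equation}
For a DF $G$ and an interval $J=[b,b']\subset(0,1)$, write $\mu_G(J)=G^\lto(b')-G^\lto(b)$. Put $\mu_k=\mu_{F_k}$ and $\hat\mu_k=\mu_{\hat F_k}$.

\subsection{A Uniformly Valid Band for Arbitrary Outcomes}

\begin{framed}
\begin{algorithm}[Calibration by Extreme Spacings]\label{alg:main}\text{ }
\begin{enumerate}
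\item Divide the probability scale into cells $[i\ell,(i+1)\ell]$. For $a\in\mA$, let $\oD_k(a)$ and $\uD_k(a)$ be the largest and smallest values of $\hat\mu_k(J)$ over the cells $J\subset[a-\delta,a+\delta]$.
\item Set $\hat w_{j,m}(a)=\oD_j(a)/(\oD_j(a)+\uD_m(a))$. Discard the triples $(j,m,a)$ for which the denominator is zero.
\item Let $\hat c$ be the bootstrap $p$-quantile of $S^*=\sup R^*_{j,m}(a,\hat w_{j,m}(a))$, taken over the remaining triples, with $\sup\emptyset=0$.
\item Report $B^{\hat c}$.
\end{enumerate}
\end{algorithm}
\end{framed}

\begin{definition}[Tie-Free Distributions]
A QF is \emph{regular} at $a$ if, on a neighborhood of $a$, it is either constant or continuously differentiable with positive derivative. We call $F$ \emph{tie-free} if, for each $(j,m)\in\mP$, at least one of $Q_j,Q_m$ is regular at each $a\in\mA$, and both are regular at $\underline a$ and $\bar a$.
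\end{definition}

This class contains smooth distributions, discrete distributions with no common jump index, and censored or mixed distributions whose kinks and jumps occur at different indices. Where one QF is regular, the other may be arbitrary in the interior of $\mA$.

\begin{theorem}[Calibrated QE-Bands]\label{thm:main}
Let Assumption \ref{ass} and \eqref{eq:tuning} hold. Then:
\begin{enumerate}
\item $B^{\hat c}\subseteq B^{\hat c_M}$.
\item $\liminf_n\Pr(B^{\hat c}\text{ covers})\ge p$. In particular, in the nonparametric model,
\[
\liminf_n\inf_F\Pr_F(B^{\hat c}\text{ covers})\ge p,
\]
where the infimum is over all collections of DFs.
\item If $F$ is fixed and tie-free, and not all QFs are constant on a neighborhood of $\mA$, then $\Pr(B^{\hat c}\text{ covers})\to p$.
\end{enumerate}
\end{theorem}

\textbf{Proof.} Part 1 was noted above. Let $S_n(z)=\sup R_{j,m}(a,\hat w_{j,m}(a);z)$, so that $S^*=S_n(Z_n^*)+o_P(1)$ by \eqref{eq:Rstar}. Steps 1--3 are deterministic and apply to any sequence $\hat F$ with $d(\hat F,F)\le r$.

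\emph{Step 1: $t_n(F,z)\le S_n(z)+o(1)$, uniformly over bounded $\|z\|_\sigma$.}
For bounded $x$, $|\psi_k(a,x)|=\mu_k(J)$ for an interval $J$ of length $\e|x|$ with endpoint $a$. By Lemma \ref{lem:inc} in Appendix \ref{app:increments},
\[
\hat\mu_k(J^-)\le\mu_k(J)\le\hat\mu_k(J^+)
\]
for intervals $J^\pm\subset[a-\delta/2,a+\delta/2]$ of length $\e(|x|+o(1))$. The interval $J^+$ is covered by at most $|J^+|/\ell+2$ cells, and $J^-$ contains at least $|J^-|/\ell-2$ cells. So for some $\eta_n\to0$, suppressing $a$,
\[
\uD_k(|x|-\eta_n)\le(\ell/\e)|\psi_k(x)|\le\oD_k(|x|+\eta_n).
\]
For either sign of $x$, this gives
\begin{equation}\label{eq:env}
\min_{D\in\{\uD_k,\oD_k\}}D(x-\eta_n)\le(\ell/\e)\psi_k(x)\le\max_{D\in\{\uD_k,\oD_k\}}D(x+\eta_n).
\end{equation}
Take $c=S_n(z)+\eta_n/\min_{k,\mA}\sigma_k$, and set $x_j=z_j+c\sigma_j-\eta_n$ and $x_m=z_m-c\sigma_m+\eta_n$. The terms $(j,m)$ and $(m,j)$ in the definition of $S_n$ yield
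\[
\oD_jx_j\ge\uD_mx_m,\qquad \uD_jx_j\ge\oD_mx_m .
\]
These inequalities are trivial for discarded triples. We claim that
\[
\min(\uD_jx_j,\oD_jx_j)\ge\max(\uD_mx_m,\oD_mx_m).
\]
This is obvious if $x_j\ge0\ge x_m$. It is the first inequality if $x_j,x_m\le0$, and the second if $x_j,x_m\ge0$. If $x_j<0<x_m$, the two inequalities force $\oD_j=\oD_m=0$. By \eqref{eq:env}, inequality \eqref{eq:cover} therefore holds at $c$. This proves Step 1, and Lemma \ref{lem:cal}(1) gives Part 2.

For Part 3, call $\mu_j(J)/(\mu_j(J)+\mu_m(J))$ the \emph{weight} of $J$, when the denominator is positive. Let $\Gamma_{j,m}$ be the set of $(a,w)\in\mA\times[0,1]$ such that $w$ is a limit of weights of intervals whose endpoints both tend to $a$. By hypothesis these sets are not all empty. Put
\begin{equation}\label{eq:Sinf}
S_\infty(z)=\max_{(j,m)\in\mP}\ \sup_{(a,w)\in\Gamma_{j,m}}R_{j,m}(a,w;z).
\end{equation}

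\emph{Step 2: $\limsup S_n(z)\le S_\infty(z)$.}
By compactness it suffices to show $R_{j,m}(a,w;z)\le S_\infty(z)$ whenever $a_n\to a$ and $\hat w_{j,m}(a_n)\to w$ along a subsequence. Apply Lemma \ref{lem:inc} with the roles of $F$ and $\hat F$ exchanged. Each cell $J$ used at $a_n$ satisfies $\mu_k(J^-)\le\hat\mu_k(J)\le\mu_k(J^+)$, where $J^\pm$ shrink to $a$ and have length $\ell(1+o(1))$.

If $Q_m$ is constant near $a$, then $\uD_m(a_n)=0<\oD_j(a_n)$. So $w=1$, and $\mu_j(J^+)>0=\mu_m(J^+)$ for some $J^+$, whence $(a,1)\in\Gamma_{j,m}$. If $Q_j$ is constant near $a$, then in the same way $w=0$ and $(a,0)\in\Gamma_{j,m}$.

Otherwise one of the two QFs, say $Q_k$, is continuously differentiable near $a$ with $Q_k'(a)>0$. Its true and estimated increments over all these intervals equal $\ell Q_k'(a)(1+o(1))$. Let $J$ be the cell that $\hat w_{j,m}(a_n)$ uses for the other QF. Then $w$ lies between limit points $w^-$ and $w^+$ of the weights of $J^-$ and $J^+$, and $(a,w^\pm)\in\Gamma_{j,m}$. The map $R_{j,m}(a,\cdot\,;z)$ is the absolute value of a monotone function. Its value at $w$ is therefore at most the larger of its values at $w^\pm$.

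\emph{Step 3: $\liminf t_n(F,z)\ge S_\infty(z)$.}
Let $c>\liminf t_n(F,z)$, so that \eqref{eq:cover} holds along a subsequence. Write $x_j=z_j+c\sigma_j$ and $x_m=z_m-c\sigma_m$, and let $(a,w)\in\Gamma_{j,m}$. We show that
\begin{equation}\label{eq:lin}
wx_j(a)\ge(1-w)x_m(a).
\end{equation}
If $a$ is an endpoint of $\mA$, both QFs are continuously differentiable near $a$, and $w=Q_j'(a)/(Q_j'(a)+Q_m'(a))$. Divide \eqref{eq:cover} at $a$ by $\e$ and pass to the limit.

If $a$ is interior, let $J$ be an interval in the interior of $\mA$ whose endpoints are continuity points of both QFs. For constant $x$,
\[
\e^{-1}\int_J\psi_k(v,x)\,dv\to x\,\mu_k(J).
\]
Inequality \eqref{eq:cover} persists on $J$ when $x_j$ is replaced by its maximum over $J$ and $x_m$ by its minimum. Integrating gives
\[
\mu_j(J)\max_Jx_j\ge\mu_m(J)\min_Jx_m .
\]
By left-continuity of the QFs, this extends to intervals with arbitrary endpoints. Letting $J$ shrink to $a$ with weight tending to $w$ proves \eqref{eq:lin}. Since $(a,1-w)\in\Gamma_{m,j}$, we may also apply \eqref{eq:lin} to the reversed pair. The two inequalities say that $c\ge R_{j,m}(a,w;z)$.

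Steps 1--3 show that $S_n(z)$ and $t_n(F,z)$ both tend to $S_\infty(z)$. All these functions are $1$-Lipschitz for $\|\cdot\|_\sigma$, so the convergence is uniform on compact sets. As $Z_n^*$ is tight, $S^*=t_n(F,Z_n^*)+o_P(1)$, and Lemma \ref{lem:cal}(2) applies. \qed

\begin{remark}[Width in the Smooth Case]
Consider two groups whose QFs have positive continuous derivatives near $\mA$. By \eqref{eq:sandwich},
\[
B^c_{1,0}=\hat Q_1-\hat Q_0\pm\e c\,(Q_1'\sigma_1+Q_0'\sigma_0)+o_P(\e),
\]
and $S_\infty(Z)=\sup_\mA|Q_1'Z_1-Q_0'Z_0|/(Q_1'\sigma_1+Q_0'\sigma_0)$. Thus $B^{\hat c}$ is asymptotically a weighted delta-method band. For $\mA=\{a\}$ it is the usual delta-method interval. In the nonparametric model with $\mA=\{a\}$, $Q_0'(a)=Q_1'(a)$ and $p=0.95$, the limit of $\hat c$ is $1.96/\sqrt2\approx1.39$. The smallest choice of $T_k$ gives $\hat c_M\approx2.24$.
\end{remark}

\subsection{Local Exactness at Arbitrary Distributions}

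Algorithm \ref{alg:main} lets the least favorable alignment of the QFs vary with the bootstrap draw. A sharper calibration maximizes only after taking the quantile. Define
\[
c^*(H)=\inf\{c\ge0:\Pr^*(B^{c*}(H)\text{ covers})\ge p\},\qquad
\hat c_{\rm loc}=\min\Big\{\hat c,\ \sup_{H\in\mH_n}c^*(H)\Big\}.
\]
Computing $\hat c_{\rm loc}$ requires an optimization over DFs. In return, it is exact in the local worst-case sense, whatever the structure of the ties.

\begin{theorem}[Local Exactness]\label{thm:local}
Theorem \ref{thm:main} holds with $\hat c_{\rm loc}$ in place of $\hat c$. Moreover, in the nonparametric model, let $F$ be any collection of DFs such that some $F_k$ takes a value in the interior of $\mA$. If $\rho_n\to0$ and $\rho_n/\sqrt{\log n/n}\to\infty$, then
\[
\inf_{G:\ d(G,F)\le\rho_n}\Pr_G(B^{\hat c_{\rm loc}}\text{ covers})\to p .
\]
\end{theorem}

The condition on $F$ excludes only the case in which all QFs are constant on the interior of $\mA$.

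\textbf{Proof.} By Lemma \ref{lem:gauss}, for each $\eta$, with probability tending to one,
\begin{equation}\label{eq:cstar}
c_n(H,p-\eta)\le c^*(H)\le c_n(H,p+\eta)\quad\text{for all }H\in\mH_n .
\end{equation}
The true DFs belong to $\mH_n$ with probability tending to one. Lemma \ref{lem:cal}(1) thus gives validity along every sequence. Since $\hat c_{\rm loc}\le\hat c$, the other two parts of Theorem \ref{thm:main} follow.

It remains to bound the infimum from above. Fix $\eta$ and set
\[
m_n(\rho)=\sup\{c_n(G,p+\eta):d(G,F)\le\rho\}.
\]
This function is nondecreasing, with values in an interval $[0,C]$ that does not depend on $n$. Let $N=\lfloor\rho_n/(2r)\rfloor$, which tends to infinity. By the pigeonhole principle, some integer $0\le i<N$ satisfies
\[
m_n(2(i+1)r)-m_n(2ir)\le C/N.
\]
Choose $G_n$ with $d(G_n,F)\le2ir$ and $c_n(G_n,p+\eta)\ge m_n(2ir)-1/N$. When the data come from $G_n$, with probability tending to one, $\mH_n$ lies in the ball of radius $2(i+1)r$ around $F$. Then \eqref{eq:cstar} gives
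\[
\hat c_{\rm loc}\le c_n(G_n,p+\eta)+(C+1)/N .
\]
By Lemma \ref{lem:gauss} and \eqref{eq:quant}, the coverage under $G_n$ is at most $\max\{p+\eta,\pi_n(G_n,0)\}+o(1)$.

Finally we show that $\pi_n(G_n,0)\to0$. Let $F_k(y)$ be interior to $\mA$ and put $b=G_{nk}(y)\to F_k(y)$. For bounded $z$ and large $n$, the intermediate value theorem gives $a\in\mA$ with $a-\e z_k(a)=b$. Suppose that \eqref{eq:cover} held for some $c<0$, for a pair $(k,m)$ and its reverse. Then, at $a$,
\[
\psi_k(z_k+c\sigma_k)\ge\psi_m(z_m-c\sigma_m)\ge\psi_m(z_m+c\sigma_m)\ge\psi_k(z_k-c\sigma_k).
\]
This says that $G_{nk}^\lto(b+u)\le G_{nk}^\lto(b-u)$ for some $u>0$. That is false, because the left side exceeds $y$ and the right side does not. So $\Pr(t_n(G_n,Z)<0)\to0$, and there is no atom at $0$ by Lemma \ref{lem:gauss}. \qed

\begin{remark}[The CFMW Band Is Not Locally Exact]
Let there be two groups with smooth QFs, and let $\rho_n=o(n^{-1/4})$. Apply Steps 1 and 2 of Theorem \ref{thm:main} with $F$ in place of $\hat F$, with $\rho_n$ in place of $r$, and with suitable $\ell$ and $\delta$. They give $t_n(G,z)\le S_\infty(z)+o(1)$ uniformly over the ball. The coverage of $B^{\hat c_M}$ is therefore at least $\Pr(S_\infty(Z)\le c)-o(1)$ throughout the ball, where $c$ is the $p$-quantile of $\|Z\|_\sigma$. This probability exceeds $p$, because independent Brownian bridges have full support on $\mA$.
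\end{remark}

\subsection{An Exact Band for Discrete Outcomes}

For a fixed discrete distribution, Algorithm \ref{alg:main} gives every jump weight one. It then behaves like the CFMW band, and is conservative at ties. Ties are natural here: they occur at every jump under the hypothesis of no effect. The next algorithm detects them.

\begin{framed}
\begin{algorithm}[Calibration for Discrete Outcomes]\label{alg:disc}\text{ }
\begin{enumerate}
\item For $(j,m)\in\mP$ and $a\in\mA$, compute
\[
u=\hat\mu_j([a-\delta,a+\delta]),\qquad v=\hat\mu_m([a-2\delta,a+2\delta]).
\]
\item Discard the triple if $u=0$. Otherwise set $\tilde w_{j,m}(a)=1$ if $u>v$, and $\tilde w_{j,m}(a)=1/2$ if $u\le v$.
\item Let $\hat c_d$ be the bootstrap $p$-quantile of $\sup R^*_{j,m}(a,\tilde w_{j,m}(a))$, taken over the remaining triples, with $\sup\emptyset=0$. Report $B^{\hat c_d}$.
\end{enumerate}
\end{algorithm}
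\end{framed}

\begin{theorem}[Exact QE-Bands for Discrete Outcomes]\label{thm:discrete}
Let Assumption \ref{ass} and \eqref{eq:tuning} hold with $F$ fixed. Suppose that each QF is a step function with finitely many jumps on a neighborhood of $\mA$. Suppose also that at least one jump lies in $\mA$, and that none lies at an endpoint of $\mA$. Then $B^{\hat c_d}\subseteq B^{\hat c_M}$ and $\Pr(B^{\hat c_d}\text{ covers})\to p$.
\end{theorem}

\textbf{Proof.} The inclusion holds as before. Let $\gamma_k(b)=Q_k(b+)-Q_k(b)$. With $b$ ranging over $\mA$ and $(j,m)$ over $\mP$, define
\begin{equation}\label{eq:Sd}
S_d(z)=\max_{\gamma_j(b)>\gamma_m(b)}\frac{|z_j(b)|}{\sigma_j(b)}\ \vee\ \max_{\gamma_j(b)\gamma_m(b)>0}\frac{|z_j(b)-z_m(b)|}{\sigma_j(b)+\sigma_m(b)},
\end{equation}
where an empty maximum is zero.

We first show that $t_n(F,z)\to S_d(z)$. Both sides of \eqref{eq:cover} vanish unless $a$ is within $O(\e)$ of a jump $b\in\mA$. For $a=b+\e s$ with $s$ bounded,
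\[
\psi_k(a,x)=\gamma_k(b)\big(1\{s>0\}-1\{s>x\}\big).
\]
By continuity we may evaluate $x_j=z_j+c\sigma_j$ and $x_m=z_m-c\sigma_m$ at $b$, at the cost of changing $c$ by $o(1)$. Then \eqref{eq:cover} reads
\[
\gamma_j1\{s>x_j\}\le\gamma_m1\{s>x_m\}\ \ (s\le0),\qquad
\gamma_m1\{s\le x_m\}\le\gamma_j1\{s\le x_j\}\ \ (s>0).
\]
This fails for some $s$ if and only if one of the following holds:
\[
\gamma_j>\gamma_m\text{ and }x_j<0;\qquad \gamma_m>\gamma_j\text{ and }x_m>0;\qquad \gamma_j\gamma_m>0\text{ and }x_j<x_m .
\]
Over all jumps and ordered pairs, none of these occurs exactly when $c\ge S_d(z)$. This proves the convergence, which is uniform on compact sets by \eqref{eq:lip}.

Next, on the event $d(\hat F,F)\le r$ we have $Q_k(a-2r)\le\hat Q_k(a)\le Q_k(a+2r)$, and $r=o(\delta)$. So for large $n$, if $u>0$ at $a$, there is a jump $b\in\mA$ of $Q_j$ within $\delta+2r$ of $a$. In that case $u\le\gamma_j(b)$ and $v=\gamma_m(b)$. Hence weight $1$ occurs only if $\gamma_j(b)>\gamma_m(b)$, and weight $1/2$ only if $\gamma_j(b)\gamma_m(b)>0$. At $a=b$ we have $u=\gamma_j(b)$ and $v=\gamma_m(b)$. So every term of \eqref{eq:Sd} occurs, for one of the two orderings of the pair. By \eqref{eq:Rstar}, the bootstrap statistic equals $S_d(Z_n^*)+o_P(1)$, and Lemma \ref{lem:cal}(2) applies. \qed

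\begin{remark}[When the CFMW Band Is Conservative]
If $\hat c_M$ tends in probability to $c_M$, the proof shows that the CFMW band has limiting coverage $\Pr(S_d(Z)\le c_M)$. With two groups, a tie at $b$ removes at least one of the constraints $|Z_k(b)|\le c_M\sigma_k(b)$. When the $Z_k(b)$ at the jumps have a nonsingular covariance matrix, a single tie therefore makes the band conservative. The QFs need not be identical, as Appendix C of CFMW suggests: a shift of a count outcome by one unit is an example.

For identical binary distributions in the nonparametric model with $p=0.95$, we have $c_M\approx2.24$, and the limiting coverage is $2\Phi(\sqrt2c_M)-1\approx0.998$. The limit of $\hat c_d$ is $1.39$. To first order, the average length of the band is proportional to the critical value.
\end{remark}

\section{Limits to Exact Coverage}\label{sec:limits}

Theorem \ref{thm:main} is not exact at ties. Theorem \ref{thm:discrete} is not uniform, and does not extend to all outcomes. We now show that these gaps cannot be closed by any other construction inside the CFMW band.

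Consider the nonparametric model with $\mK=\{0,1\}$, $\Delta=Q_1-Q_0$ and $\underline a<\bar a$. Let $B_n$ be any sequence of set-valued bands for $\Delta$ on $\mA$, possibly randomized, with measurable graphs. Some limit on width is needed, since the band that is $\mathbb R$ with probability $p$ and empty otherwise is always exact. We require that, for some constant $C>0$ and with probability tending to one uniformly in $F$,
\begin{equation}\label{eq:tight}
\sup B_n(a)\le\hat Q_1(a+C/\sqrt n)-\hat Q_0(a-C/\sqrt n)\quad\text{for all }a\in\mA .
\end{equation}
This holds for every band contained in $B^c$ for a fixed $c$, however large. In particular, it holds for every band inside the CFMW band when $\hat F_k(T_k)$ stays away from $0$ and $1$.

\begin{theorem}[Impossibility of Universal Exactness]\label{thm:impossible}
Let $B_n$ satisfy \eqref{eq:tight}.
\begin{enumerate}
\item If the coverage of $B_n$ tends to $p$ at every pair of identical nondegenerate binary distributions, then
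\[
\limsup_n\ \inf_{F\text{ binary}}\Pr_F(B_n\text{ covers})<p .
\]
\item There is a fixed pair $F$ at which the coverage of $B_n$ does not tend to $p$. Each of its two distributions can be taken to consist of an atom at $0$ and a positive $C^\infty$ density on $(0,1)$.
\end{enumerate}
\end{theorem}

Truncating $B_n$ changes its coverage by $o(1)$ uniformly in $F$, so we may assume that \eqref{eq:tight} always holds. Both parts follow from the next lemma.

\begin{lemma}[Undetectable Effects]\label{lem:spike}
Let $\Theta\subset\mA$ be an open interval. Let $F^\theta$, $\theta\in\Theta$, be pairs of distributions on $[0,\infty)$ that share one QE function $\Delta$ and satisfy
\[
F_1^\theta(0)=\theta,\qquad |dF_k^{\theta'}/dF_k^\theta-1|\le M|\theta'-\theta| .
\]
Suppose that the coverage of $B_n$ tends to $p$ at each $F^\theta$. Then there is $\kappa>0$, depending only on $(p,C,M)$, such that for every large $n$ there are $\theta\in\Theta$ and $x>0$ with the following property. If a measurable function $\tilde\Delta$ equals $\Delta$ off $(\theta,\theta+x]$ and is positive somewhere in that interval, then
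\[
\Pr_\theta(B_n\text{ contains }\tilde\Delta\text{ on }\mA)\le p-\kappa .
\]
\end{lemma}

\textbf{Proof.} Put $h=C+1+p^{-1/2}$ and $\kappa=p^2e^{-2M^2h^2}/12$. Let $A$ be the event that $B_n$ contains $\Delta$ on $\mA$. The Lebesgue measure of $\{\theta\in\Theta:|\Pr_\theta(A)-p|\le\kappa\}$ tends to that of $\Theta$. So for large $n$ this set contains some $\theta$ together with $\theta'=\theta+h/\sqrt n$.

Let $E=\{\hat F_1(0)\ge\theta+(C+1)/\sqrt n\}$. By Chebyshev's inequality, $\Pr_{\theta'}(E)\ge1-p/4$, so $\Pr_{\theta'}(A\cap E)\ge p/2$. The likelihood ratio of $\Pr_{\theta'}$ to $\Pr_\theta$ has second moment at most $(1+M^2h^2/n)^{2n}\le e^{2M^2h^2}$. The Cauchy--Schwarz inequality then gives $\Pr_\theta(A\cap E)\ge3\kappa$. Hence $\Pr_\theta(A\setminus E)\le p-2\kappa$.

Let $N=\{a\in\mA:\Delta(a)\notin B_n(a)\}$. With $n$ and $\theta$ fixed, the events $\{\emptyset\ne N\subset(\theta,\theta+x]\}$ decrease to the empty set as $x\downarrow0$. They are measurable for the completed probability, by the projection theorem. Choose $x\le1/\sqrt n$ with $\theta+x\in\Theta$ such that this event has $\Pr_\theta$-probability at most $\kappa$.

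On $E$, condition \eqref{eq:tight} gives $\sup B_n\le0$ throughout $(\theta,\theta+x]$. So if $B_n$ contains $\tilde\Delta$, then $E$ fails and $N\subset(\theta,\theta+x]$. This has probability at most $\Pr_\theta(A\setminus E)+\kappa\le p-\kappa$. \qed

\textbf{Proof of Theorem \ref{thm:impossible}.}
(1) Apply Lemma \ref{lem:spike} to identical distributions on $\{0,1\}$ with mass $\theta$ at $0$, for which $\Delta=0$. For the resulting $n$, $\theta$ and $x$, raise $F_0(0)$ to $\theta+x'$. Take $0<x'\le x$ so small that the law of the data moves by at most $\kappa/2$ in total variation. The new QE function is the indicator of $(\theta,\theta+x']$. It is covered with probability at most $p-\kappa/2$.

(2) Consider the class of pairs with
\[
Q_0(a)=\frac{(a-\theta)_+}{1-\theta},\qquad Q_1=Q_0+\Delta .
\]
Here $\theta\in\mA$, and $\Delta$ is $C^\infty$, vanishes off $[\theta,\bar a]$, and satisfies $|\Delta'|,|\Delta''|\le1/2$. Each distribution has mass $\theta$ at $0$. The density of $F_1$ on $(0,1)$ is
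\[
f_1(y)=\{(1-\theta)^{-1}+\Delta'(F_1(y))\}^{-1},
\]
and that of $F_0$ is $1-\theta$. Hold $\Delta$ fixed and vary $\theta$ to the left of its support. Implicit differentiation gives $|\partial_\theta F_1(y)|\le2(1-\bar a)^{-2}$, and then $|\partial_\theta\log f_1|\le4(1-\bar a)^{-2}$. So the likelihood ratio condition of Lemma \ref{lem:spike} holds with $M$ depending only on $\mA$.

Suppose that the coverage tends to $p$ at every member of the class. We construct a member at which it does not. Start with $\Delta_0=0$ and $\Theta_0=(\underline a,\bar a)$. Given an open interval $\Theta_i$ and a function $\Delta_i$ supported to its right, Lemma \ref{lem:spike} supplies $n_i\ge i$, $\theta_i$ and $x_i$, with the same $\kappa$ at every step. Reduce $x_i$ until
\[
[\theta_i,\theta_i+x_i]\subset\Theta_i,\qquad n_i(2M+1)x_i\le\kappa/2 .
\]
Set $\Theta_{i+1}=(\theta_i+x_i/4,\ \theta_i+x_i/2)$ and $\Delta_{i+1}=\Delta_i+\beta_i$. Here $\beta_i$ is a nonzero nonnegative $C^\infty$ function supported in $(\theta_i+x_i/2,\theta_i+x_i)$, whose derivatives of orders $0,\dots,i+2$ are bounded by $2^{-i-1}$.

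The $\beta_i$ have disjoint supports, so the limits $\theta_\infty=\lim\theta_i$ and $\Delta_\infty=\sum_i\beta_i$ define a member of the class. For every $i$, the function $\Delta_\infty$ equals $\Delta_i$ off $(\theta_i,\theta_i+x_i]$ and is positive somewhere in that interval.

Replacing $\Delta_\infty$ by $\Delta_i$ alters $Q_1$ on a set of measure at most $x_i$. Replacing $\theta_\infty$ by $\theta_i$ then moves each distribution by at most $Mx_i$ in total variation. So at sample size $n_i$, the laws of the data under $(\theta_\infty,\Delta_\infty)$ and $(\theta_i,\Delta_i)$ differ by at most $\kappa/2$. By Lemma \ref{lem:spike}, the coverage at $(\theta_\infty,\Delta_\infty)$ is at most $p-\kappa/2$ at every $n_i$. This is a contradiction. \qed

\begin{remark}[An Open Question]
Theorem \ref{thm:impossible} shows that a uniformly valid band must overcover at some discrete ties. It does not determine the smallest possible excess. Bands that are not of the form $B^c$ may overcover less at ties than those of Theorems \ref{thm:main} and \ref{thm:local}.
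\end{remark}

\appendix

\section{Comparing Increments of Quantile Functions}\label{app:increments}

The following lemma makes precise the statement that closeness in $d$ determines the local shape of a QF up to its position.

\begin{lemma}[Increments]\label{lem:inc}
Let $G$ and $H$ be DFs with $d(G,H)\le r$, where $r>0$. Let $J=[b,b+u]$, and put $u^+=(\sqrt u+2r)^2$ and $u^-=(\sqrt u-2r)_+^2$. Suppose that the closed $(3r+u^+)$-neighborhood of $J$ lies in $(0,1)$. Then this neighborhood contains closed intervals $J^\pm$ of lengths $u^\pm$ such that
\[
\mu_G(J^-)\le\mu_H(J)\le\mu_G(J^+).
\]
\end{lemma}

\textbf{Proof.} Let $y=H^\lto(b)$ and $y'=H^\lto(b+u)$.

For the upper bound we may assume $y<y'$. Then $b\le H(y)<b+u$, and $H$ gives the open interval $(y,y')$ mass at most $u$. So $G$ gives it mass less than $u^+$. It follows that $G^\lto(G(y))\le y$ and $G^\lto(G(y)+u^+)\ge y'$. Take $J^+=[G(y),G(y)+u^+]$, and note that $|G(y)-H(y)|\le2r$.

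For the lower bound we may assume $u^->0$. The DF $H$ gives the closed interval $[y,y']$ mass at least $u$, so $G$ gives it mass greater than $u^-$. Thus the interval $(G(y-),G(y')]$ is longer than $u^-$, and $G^\lto$ maps it into $[y,y']$. Since $G(y-)\le b+2r$ and $G(y')\ge b+u-2r$, it contains a point within $3r$ of $J$. Let $J^-$ be a closed subinterval of length $u^-$ that contains this point. \qed

\section{Verification of the Sampling Conditions}\label{app:verify}

\textbf{Part (a) implies that a sequence $r_n$ exists.} Under Assumption \ref{ass}(a), $|\hat F_k(I)-F_k(I)|=O_P(\e)$ uniformly over all intervals $I$. By equicontinuity, it is $o_P(\e)$ uniformly over intervals with $F_k(I)\le\sqrt\e$. The difference of square roots is therefore $o_P(\sqrt\e)$ on these intervals, and $O_P(\e^{3/4})$ on the others. So $d(\hat F,F)=o_P(\sqrt\e)$, and (c) holds whenever $r^2/\e\to0$ slowly enough.

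\textbf{The nonparametric model.} Generate the $k$th sample by applying $Q_k$ to i.i.d.\ uniform variables. Let $\hat V_k$ and $\hat V_k^*$ be their empirical and bootstrap DFs. Then $\hat F_k=\hat V_k\circ F_k$ and $\hat F_k^*=\hat V_k^*\circ F_k$ for every $F_k$. Donsker's theorem and its bootstrap version \citep[Theorem 3.6.1]{vdvw}, applied to the uniform samples and followed by linear interpolation, give (a) for every sequence of DFs. The $Z_k$ are independent Brownian bridges, and $\sigma_k^2(a)=a(1-a)$. Part (b) holds because these processes have full support on $\mA$.

For (c), note that $d(\hat F,F)$ is at most the same distance for the uniform samples. Let $\hat q$ be a binomial proportion with mean $q$. Chernoff's bound, together with the fact that the Kullback--Leibler divergence dominates the squared Hellinger distance, gives
\[
\Pr(|\sqrt{\hat q}-\sqrt q|>x)\le2e^{-nx^2}.
\]
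Bracket each subinterval of $[0,1]$ by intervals with endpoints in $\{i/n\}$. A union bound yields
\[
\Pr\big(d(\hat F,F)>x+\sqrt{2/n}\big)\le2|\mK|(n+1)^2e^{-nx^2}.
\]
With $x+\sqrt{2/n}=2\sqrt{\log n/n}$, the right side tends to zero.

\textbf{Model-based estimators for discrete outcomes.} Let $F$ be fixed, with finite supports of at least two points each, and let the estimators be supported on the same points. Suppose, as in Corollary 3 of CFMW, that the estimators obey a joint central limit theorem with a consistent bootstrap, and use the standard errors of their Algorithm 1. Define $Z_{nk}$, $Z_{nk}^*$, $Z_k$ and $\sigma_k$ by linear interpolation between the values taken by $F_k$. This gives (a), provided that the limiting variances at the nonmaximal support points are positive. Part (b) holds if the joint limiting covariance matrix at those points is nonsingular. Part (c) holds for any $r$ with $\e=o(r)$ and $r^2=o(\e)$. This covers counterfactual DFs estimated by distribution regression under the conditions of \citet{cfm}, whenever that covariance matrix is nonsingular.

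\end{document}
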